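\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Omegabar}{\overline{\Omega}}

\begin{document}

\title{A Short Proof of Global Analytic Solvability\\ for $\dbar$ and $\dbar_b$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $\Omega\subset\CC^n$ is a bounded pseudoconvex domain whose boundary $M$ is real analytic. We fix a defining function $\rho\in C^\infty(\CC^n)$ that is real analytic near $M$ and equal to $1$ near infinity. The space $C^\omega_{(p,q)}(\Omegabar)$ consists of the $(p,q)$-forms that are real analytic in some neighborhood of $\Omegabar$.

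For a $(0,q)$-form $\phi$, let $\phi_b$ be the component of $\phi|_M$ orthogonal to the multiples of $\dbar\rho$. Thus $\phi_b=0$ exactly when $\dbar\rho\wedge\phi=0$ on $M$, and $\dbar_b(\phi_b)=(\dbar\phi)_b$. The forms $\phi_b$ with real analytic coefficients make up $C^\omega_{(0,q)}(M)$. We write $P_{p,q}$ and $S$ for the orthogonal projections onto the nullspaces of $\dbar$ in $L^2_{(p,q)}(\Omega)$ and of $\dbar_b$ in $L^2(M)$. The \emph{canonical} solution of $\dbar u=f$ or $\dbar_bu=f$ is the one of least $L^2$ norm; in terms of the Neumann operators it is $\dbar^*Nf$ or $\dbar_b^*N_bf$.

Christ [C] showed that $S$ need not preserve $C^\omega(M)$, so the canonical solution of $\dbar_bu=f$ can fail to be analytic when $f$ is. Sibony asked whether some other solution is analytic, and Christ and Li [CL] proved that one always is. The purpose of this note is to give a simpler proof of their two theorems.

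\begin{theorem}\label{A}
Let $0\le p\le n$ and $1\le q\le n$. Every $\dbar$-closed $f\in C^\omega_{(p,q)}(\Omegabar)$ equals $\dbar u$ for some $u\in C^\omega_{(p,q-1)}(\Omegabar)$.
\end{theorem}

\begin{theorem}\label{B}
Let $1\le q\le n-1$ and $f\in C^\omega_{(0,q)}(M)$. Assume that either

(i) $q\le n-2$ and $\dbar_bf=0$, or

(ii) $q=n-1$ and $\int_Mf\wedge\omega=0$ for every $(n,0)$-form $\omega$ holomorphic near $\Omegabar$.

\noindent Then $f=\dbar_bu$ for some $u\in C^\omega_{(0,q-1)}(M)$.
\end{theorem}

If $q=n-1$ and $f=\dbar_bu_0$, where $u_0$ is smooth, square integrable or just a distribution, then integration by parts gives (ii). So the case $q=1$ contains both parts of [CL, Theorem 1.2]. The other degrees require no extra work. Conditions like (ii) are familiar from the $C^\infty$ theory [Sh]. As in [CL], the theorems have the following consequence.

\begin{corollary}\label{C}
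(i) For $1\le q\le n$, the projection $P_{p,q-1}$ preserves $C^\omega_{(p,q-1)}(\Omegabar)$ if and only if the canonical solution of $\dbar u=f$ is analytic on $\Omegabar$ for every $\dbar$-closed $f\in C^\omega_{(p,q)}(\Omegabar)$.

(ii) For $n\ge2$, the projection $S$ preserves $C^\omega(M)$ if and only if the canonical solution of $\dbar_bu=f$ is analytic for every $f\in C^\omega_{(0,1)}(M)$ that is $\dbar_b$-closed (if $n\ge3$) or in the range of $\dbar_b$ (if $n=2$).
\end{corollary}

The only earlier proof of Theorem \ref{B} known to us is that of [CL]. It extends $f$ off $M$ by two applications of the Cauchy--Kovalevskaya theorem and then separates two cases. For $n\ge3$ it uses the $\dbar$-Neumann problem on the region between two strictly pseudoconvex hypersurfaces. For $n=2$ it uses a Lipschitz gluing, the finite type of $M$, and the local extension theorem of Bedford and Forn\ae ss [BF]. Both cases, and Theorem \ref{A}, rest on the theorem of Diederich and Forn\ae ss [DF1], [DF2] that $\Omegabar$ has a basis of pseudoconvex neighborhoods.

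We keep the plan of [CL], which is to extend $f$ and then solve on a larger domain. But the extension is now a pullback, and one argument serves for all $n$. The only results we need on differential equations are H\"ormander's $L^2$ estimate and interior analyticity for the Laplacian. No boundary regularity, finite type or extension of CR functions is used.

For a reader who grants the Diederich--Forn\ae ss theorem, as [CL] does, Sections 2--4 are the entire proof. Since that theorem carries much of the difficulty, Section 6 gives a short proof of it as well, from the Frobenius theorem, the maximum principle and the existence of Bishop discs. The sources of the individual ideas are given where they are used.

\section{Proof of Theorem \ref{A}}

The first lemma is the theorem of Diederich and Forn\ae ss. It is proved in Section 6, independently of the other sections.

\begin{lemma}\label{stein}
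Every neighborhood of $\Omegabar$ contains a pseudoconvex open neighborhood of $\Omegabar$.
\end{lemma}

We use H\"ormander's theorem [H1, Theorem 2.2.3] in the following form. \emph{Let $D\subset\CC^n$ be a bounded pseudoconvex open set, let $\varphi$ be plurisubharmonic on $D$, and let $q\ge1$. For every $\dbar$-closed $(p,q)$-form $G\in L^2(D,e^{-\varphi})$ there is a solution of $\dbar u=G$ with}
\begin{equation}\label{hor}
\int_D|u|^2e^{-\varphi}\le C_D\int_D|G|^2e^{-\varphi},
\end{equation}
\emph{where $C_D$ does not depend on $\varphi$.}

\begin{lemma}\label{min}
Let $D$ be as above and let $G\in L^2_{(p,q)}(D)$ be $\dbar$-closed, $q\ge1$. Then $\dbar u=G$ has a solution that is real analytic on every open set where $G$ is.
\end{lemma}

\begin{proof}
Take the solution $u\in L^2(D)$ orthogonal to the nullspace of $\dbar$. It is orthogonal to $\dbar$ of every test form, so $\vartheta u=0$, where $\vartheta$ is the formal adjoint of $\dbar$. Hence $(\vartheta\dbar+\dbar\vartheta)u=\vartheta G$. The operator on the left is a nonzero constant multiple of the Laplacian on each coefficient, so $u$ is analytic where $G$ is.
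\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The form $f$ is analytic on a connected neighborhood $W$ of $\Omegabar$, and $\dbar f=0$ on $W$ by the identity theorem. Apply Lemma \ref{min} on a pseudoconvex $D$ with $\Omegabar\subset D\Subset W$.
\end{proof}

\section{Extension of forms by pullback}

The next statement is [CL, Proposition 3.1]. Our proof is a version for forms of the classical extension of analytic CR functions by complexification, due to Severi and Tomassini [To].

\begin{proposition}\label{ext}
If $f\in C^\omega_{(0,q)}(M)$ and $\dbar_bf=0$, there is a real analytic $\dbar$-closed $(0,q)$-form $F$ near $M$ with $F_b=f$.
\end{proposition}

\begin{proof}
Extend the coefficients of $f=\sum f_J\,d\bar z^J$ to be constant along the normals to $M$; they remain analytic. Replace $\bar z$ by an independent variable $w$. Then $\rho$ and $f$ become a function $r(z,w)$ and a form $\Phi=\sum f_J(z,w)\,dw^J$, holomorphic near $M'=\{(z,\bar z):z\in M\}$. We work in a small neighborhood of $M'$, and $d_w$ denotes the exterior derivative in $w$.

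The hypothesis says that $d_wr\wedge d_w\Phi=0$ on $M'$. This identity persists on the complex hypersurface $\{r=0\}$, in which $M'$ is totally real of maximal dimension. So for each $z$, the form $\Phi(z,\cdot)$ restricts to a closed form on $X_z=\{w:r(z,w)=0\}$.

Let $\nu=(\partial r/\partial z_1,\dots,\partial r/\partial z_n)$. At points of $M'$, the $t$-derivative of $r(z,w+t\nu)$ at $t=0$ is $\sum|\partial\rho/\partial z_j|^2\ne0$. Hence $r(z,w+t\nu)=0$ has a unique small solution $t=t(z,w)$, which is holomorphic and vanishes where $r$ does. Thus $\pi_z(w)=w+t\nu$ is a retraction onto $X_z$. Put
\[
\Psi(z,\cdot)=\pi_z^*\,\Phi(z,\cdot).
\]
As the pullback of a closed form, $\Psi$ satisfies $d_w\Psi=0$. It has the same restriction to $X_z$ as $\Phi$, so $d_wr\wedge(\Psi-\Phi)=0$ on $\{r=0\}$. Setting $w=\bar z$ turns $d_w$ into $\dbar$, and $\Psi$ into the required form $F$.
\end{proof}

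\section{Proof of Theorem \ref{B}}

We shall cut $F$ off inside $\Omega$ and remove the resulting error without changing anything near $M$. The tool is a form of Serre duality, obtained by letting a weight tend to infinity. This device goes back to Andreotti and Vesentini [AV] and H\"ormander [H2, \S4.3]. For related results on solving $\dbar$ with prescribed support, see [LS].

\begin{lemma}\label{supp}
Let $D$ be a bounded pseudoconvex open set, let $\varphi\ge0$ be continuous and plurisubharmonic on $D$, and put $K=\{\varphi=0\}$. Let $g$ be a smooth $\dbar$-closed $(0,q+1)$-form with compact support in $K$, where $1\le q\le n-1$. If $q=n-1$, assume also that $\int_Dg\wedge\omega=0$ for all holomorphic $(n,0)$-forms $\omega$ on $D$. Then $g=\dbar\eta$ for some $\eta\in L^2_{(0,q)}(D)$ that vanishes off $K$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a test form on $D$ of bidegree $(n,n-q-1)$, and let $k>0$. Solve $\dbar\beta=\dbar\alpha$ with the estimate \eqref{hor} for the weight $k\varphi$. Then $\int g\wedge(\alpha-\beta)=0$. Indeed, if $q=n-1$ then $\alpha-\beta$ is holomorphic. If $q<n-1$ then $\alpha-\beta=\dbar\tau$ with $\tau\in L^2_{\rm loc}$, again by H\"ormander's theorem, and $\int g\wedge\dbar\tau=0$ because $\dbar g=0$. Consequently
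\[
\Big|\int g\wedge\alpha\Big|^2=\Big|\int g\wedge\beta\Big|^2
\le C\int_K|\beta|^2\le C\,C_D\int_D|\dbar\alpha|^2e^{-k\varphi},
\]
with $C$ independent of $\alpha$ and $k$. As $k\to\infty$, the last integral tends to $\int_K|\dbar\alpha|^2$. So $\dbar\alpha|_K\mapsto\int g\wedge\alpha$ is a well defined bounded functional on a subspace of $L^2(K)$. By the Riesz representation theorem there is $\eta\in L^2$, zero off $K$, with $\int g\wedge\alpha=(-1)^{q+1}\int\eta\wedge\dbar\alpha$ for all $\alpha$. That is, $\dbar\eta=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
In case (ii), $\dbar_bf=0$ for reasons of degree. So in both cases Proposition \ref{ext} gives an extension $F$ on a neighborhood $V$ of $M$. Take $\chi\in C_0^\infty(V)$ equal to $1$ near $M$, and define a smooth form $G$ on $\Omega\cup V$ by
\[
G=\chi F\ \text{ on }\Omega,\qquad G=F\ \text{ on }V\setminus\Omega .
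\]
Then $g=\dbar G$ has compact support in $\Omega$. Fix $a>0$ smaller than the distance from this support to $M$.

Choose a finite set $E\subset\CC^n\setminus\Omegabar$ such that every point of $M$ is at distance less than $a$ from $E$. By Lemma \ref{stein} there is a pseudoconvex $D$ with $\Omegabar\subset D\Subset(\Omega\cup V)\setminus E$. Let $\delta$ be the distance to the complement of $D$. Then $\delta<a$ on $M$, while $\delta\ge a$ on the support of $g$. Since $D$ is pseudoconvex,
\[
\varphi=\max\{0,\log(a/\delta)\}
\]
is plurisubharmonic on $D$. Its zero set $K=\{\delta\ge a\}$ is compact, contains the support of $g$, and misses $M$. In case (ii), for $\omega$ holomorphic on $D$, Stokes' theorem gives
\[
\int_Dg\wedge\omega=\int_\Omega d(G\wedge\omega)=\int_MF\wedge\omega=\int_Mf\wedge\omega=0 .
\]
Here the third equality holds because $F-f$ is a multiple of $\dbar\rho$ on $M$, and $\dbar\rho\wedge\omega=d\rho\wedge\omega$.

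Let $\eta$ be given by Lemma \ref{supp}. The form $G-\eta\in L^2(D)$ is $\dbar$-closed and equals $F$ near $M$. By Lemma \ref{min} it is $\dbar u$ for some $u$ that is analytic near $M$. Then $u_b$ is analytic and $\dbar_bu_b=F_b=f$.
\end{proof}

\section{Proof of Corollary \ref{C}}

This deduction is the one in [CL]. Let $\Pi$ stand for $P_{p,q-1}$ or $S$. If $u$ is any $L^2$ solution for the datum $f$, the canonical solution is $u-\Pi u$. When $\Pi$ preserves analyticity, we take $u$ analytic by Theorem \ref{A} or \ref{B}, and see that the canonical solution is analytic. For the converse, apply the same formula to an arbitrary analytic $u$, with $f=\dbar u$ or $f=\dbar_bu$. \qed

\section{Proof of Lemma \ref{stein}}

The outline follows Diederich and Forn\ae ss. Lemma \ref{nodisc} and its polarization argument are from [DF2], and Lemma \ref{null} is the case we need of another theorem of that paper. We prove the latter with a single attached disc, by a variant of the usual Hopf lemma argument. At the end we add large multiples of squares of defining functions, as Catlin [Ca] and Sibony [Si] do. A minimal counterexample takes the place of a stratification, in the spirit of the Levi core [DM], [Tr]. The differential inequality that we solve is of the type studied by \c{S}ahuto\u{g}lu [Sa].

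For a real function $h$ and $v\in\CC^n$, write $\partial h(v)=\sum h_{z_j}v_j$ and $H_h(v)=\sum h_{z_j\bar z_k}v_j\bar v_k$. Let $T^cM$ be the bundle of vectors with $\partial\rho(v)=0$; on it $H_\rho\ge0$. A \emph{null vector} is a unit vector $v\in T^cM$ with $H_\rho(v)=0$, and $\CC v$ is then a \emph{null line}. The null vectors form a compact set.

There is a constant $C$, fixed from now on, such that at all points near $M$
\begin{equation}\label{levi}
H_\rho(v)\ge-C\big(|\rho|\,|v|^2+|\partial\rho(v)|\,|v|\big),\qquad v\in\CC^n .
\end{equation}
On $M$ this holds because $v$ is within $O(|\partial\rho(v)|)$ of $T^cM$. Off $M$ it follows by comparison with the nearest point of $M$, which is at distance $O(|\rho|)$. Let $\Delta$ be the unit disc.

\begin{lemma}\label{nodisc}
Every holomorphic map $\Delta\to\CC^n$ with image in $M$ is constant.
\end{lemma}

\begin{proof}
Otherwise let $\Sigma$ be the closure of the union of the images of the nonconstant ones, and let $a\in\Sigma$ have maximal norm. Choose a ball $B=B(a,2R)$ so small that the complexification $r(z,\bar w)$ of $\rho$ is defined for $z,w\in B$. For $E\subset B$ put
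\[
E^\perp=\{z\in B: r(z,\bar w)=0\text{ for all }w\in E\}.
\]
This is a complex analytic subset of $B$. Since $\rho$ is real, the relation $r(z,\bar w)=0$ is symmetric in $z$ and $w$, so $E\subset E^{\perp\perp}$.

The function $\psi(z)=|z|^2-|z-a|^2$ is pluriharmonic. Take a nonconstant holomorphic $\gamma:\Delta\to M\cap B$ with $\gamma(0)$ so close to $a$ that $|\gamma(0)-a|<R$ and $\psi(\gamma(0))>|a|^2-R^2$. Put $E=\gamma(\Delta)$. The function $r(\gamma(s),\overline{\gamma(t)})$ is holomorphic in $(s,\bar t)$ and vanishes for $s=t$, hence identically. Thus $E\subset E^\perp$, and therefore $E^{\perp\perp}\subset E^\perp$. It follows that $r(z,\bar z)=0$ for $z\in E^{\perp\perp}$, that is, $E^{\perp\perp}\subset M$.

Let $X$ be an irreducible component of $E^{\perp\perp}$ containing $E$. It has positive dimension and its regular points are dense, so $X\subset\Sigma$. Hence $\psi\le|a|^2-R^2$ on $X\cap\{|z-a|=R\}$. The maximum principle on $X$ gives the same bound at $\gamma(0)$, a contradiction.
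\end{proof}

We use the existence of small attached discs [Bi], [BER, Chapters I and VI]. \emph{Let $Y\subset\CC^n$ be a real analytic submanifold for which $T_yY\cap iT_yY$ has constant positive dimension. For $y\in Y$ and $\varepsilon>0$ there is a nonconstant $A\in C^1(\overline\Delta,\CC^n)$, holomorphic in $\Delta$, with $A(\partial\Delta)\subset Y$ and $|A-y|+|A'|<\varepsilon$.} (Locally $Y$ is a generic submanifold of a complex manifold, and there one solves Bishop's equation by the implicit function theorem.)

\begin{lemma}\label{null}
Every nonempty real analytic submanifold $Z\subset M$ has a point at which its tangent space contains no null line.
\end{lemma}

\begin{proof}
Suppose not, and let $\theta=\operatorname{Im}\partial\rho$. The kernel of $\theta$ in $TM$ is $T^cM$, and $d\theta=i\partial\dbar\rho$. By the Cauchy--Schwarz inequality for $H_\rho$, we have $d\theta(v,w)=0$ whenever $v$ is in a null line and $w\in T^cM$. Put
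\[
\mathcal D=TZ\cap T^cM,\qquad
\mathcal E=\{v\in\mathcal D: d\theta(v,w)=0\text{ for all }w\in\mathcal D\}.
\]
Every fiber of $\mathcal E$ contains a null line. Replace $Z$ by an open subset on which $\mathcal D$ and $\mathcal E$ have constant rank. The sections of $\mathcal E$ are exactly the sections $L$ of $\mathcal D$ with $[L,\mathcal D]\subset\mathcal D$, so $\mathcal E$ is involutive by the Jacobi identity. Let $Y$ be a local leaf. It is real analytic, and $TY\subset T^cM$. After shrinking $Y$, the space $TY\cap iTY$ has constant positive dimension.

Attach a disc $A$ to $Y$ as above, with $\varepsilon<1$ small, and put $\lambda=\rho\circ A$. On $\partial\Delta$ we have $\lambda=0$. Also $\lambda_\zeta=\partial\rho(A')=0$ there, because $i\zeta A'(\zeta)\in TY\subset T^cM$. Extend $\lambda$ by zero to a $C^1$ function on $\CC$. Its distributional derivative $m=\lambda_{\zeta\bar\zeta}$ is then the bounded function equal to $H_\rho(A')$ in $\Delta$ and to $0$ outside. Hence $\int m=0$, and \eqref{levi} gives
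\[
m\ge-C\varepsilon\,(|\lambda|+|\lambda_\zeta|).
\]
Convolution with the Cauchy kernel $1/(\pi\zeta)$ has norm at most $2$ on $L^1(\Delta)$. So $\|\lambda_\zeta\|_1\le2\|m\|_1$ and $\|\lambda\|_1\le2\|\lambda_{\bar\zeta}\|_1\le4\|m\|_1$. Therefore
\[
\|m\|_1=2\int\max(-m,0)\le12\,C\varepsilon\,\|m\|_1 .
\]
For small $\varepsilon$ this forces $m=0$, and so $\lambda=0$. Thus $A(\Delta)\subset M$, contrary to Lemma \ref{nodisc}.
\end{proof}

\begin{lemma}\label{cut}
Let $K\subset M$ be compact and nonempty. There are an open set $U\subset\CC^n$ meeting $K$, and real-valued analytic functions $g_1,\dots,g_d$ on $U$ vanishing on $K\cap U$, such that $\sum|\partial g_j(v)|^2>0$ for every null vector $v$ at a point of $K\cap U$.
\end{lemma}

\begin{proof}
Consider all open sets $U$ meeting $K$, and all lists $g_1=\rho,g_2,\dots,g_d$ of real-valued analytic functions on $U$ that vanish on $K\cap U$ and have independent differentials. Choose one with $d$ maximal. Shrinking $U$ about a point of $K$, we may assume that the common zero set $Z$ is a coordinate ball (possibly a point).

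Suppose a real-valued analytic function $k$ on $Z$ vanishes on $K\cap U$. Then so do its first derivatives, since otherwise an extension of $k$ would lengthen the list near some point of $K$. By induction all its derivatives vanish on $K\cap U$, so $k\equiv0$.

Now let $k$ be the determinant, along $Z$, of the semidefinite Hermitian form $H_\rho+\sum|\partial g_j|^2$ on $T^cM$. It is analytic, and it vanishes exactly where $TZ$ contains a null line. By Lemma \ref{null}, $k\not\equiv0$. So $k\ne0$ at some point of $K\cap U$, and we shrink $U$ about that point.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stein}]
For real $h\in C_0^\infty(\CC^n)$ put
\[
Q_h(v)=H_h(v)-|\partial h(v)|^2-C|\partial h(v)|-C .
\]
Call a compact set $K\subset M$ \emph{good} if, for some $h$, we have $Q_h(v)>0$ for all null vectors $v$ at points of $K$. We claim that $M$ is good.

A function $h$ that works for $K$ also works for a neighborhood of $K$ in $M$. So the intersection of a chain of compact sets that are not good is again not good. If $M$ is not good, Zorn's lemma therefore gives a minimal compact $K$ that is not good, and $K\neq\emptyset$. Take $U$ and $g_j$ from Lemma \ref{cut}, and a real $\chi\in C_0^\infty(U)$ that is not identically zero on $K$. By minimality some $h$ works for $K\cap\{\chi=0\}$. Let $\tilde h=h+b\sum(\chi g_j)^2$, where $b>0$. Since each $\chi g_j$ vanishes on $K$, at points of $K$ we have
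\[
Q_{\tilde h}(v)=Q_h(v)+2b\,\chi^2\sum|\partial g_j(v)|^2 .
\]
The coefficient of $b$ is nonnegative, and it is positive on the compact set of null vectors over $K$ where $Q_h\le0$. So $\tilde h$ works for $K$ when $b$ is large. This contradiction proves the claim.

Let $h$ work for $M$, and put $\sigma=e^{-h}$. For small $t>0$ the sets $D_t=\{\rho<t\sigma\}$ are smoothly bounded neighborhoods of $\Omegabar$, and they shrink to $\Omegabar$ as $t\to0$. We show that they are strictly pseudoconvex for small $t$. If not, then for a sequence $t\to0$ there are points and unit vectors $v$ at which
\[
\rho=t\sigma,\qquad\partial\rho(v)=t\,\partial\sigma(v),\qquad H_\rho(v)\le tH_\sigma(v).
\]
By \eqref{levi} they satisfy $H_\sigma(v)\ge-C(\sigma+|\partial\sigma(v)|)$, which is the inequality $Q_h(v)\le0$. A subsequence converges to a unit vector $v\in T^cM$ with $H_\rho(v)\le0$ and $Q_h(v)\le0$. This is a null vector, and we have contradicted the choice of $h$.
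\end{proof}

\end{document}
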